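\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Fr}{\mathrm{Fr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Hypersurfaces of maximal Tjurina number and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hypersurfaces of degree $d\geq 3$ in $\PP^n$ which have isolated singularities and are not cones. We show that their total Tjurina number is at most $(d-1)^{n-2}(d^2-3d+3)$ and that those attaining this value have a one-parameter group of symmetries. This proves a conjecture of du Plessis and Wall in every degree and dimension. More generally, if the Tjurina number is at least $\frac34(d-1)^n$, then the equation is annihilated by a vector field of degree at most $\frac{d-1}{2}$, and the constant $\frac34$ is optimal. As a consequence we find the largest Tjurina number of a hypersurface of degree $d\geq5$ with finite symmetry group. We also give the sharp bound for the degree of a singular scheme of positive dimension.
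\end{abstract}

\maketitle

\section{Introduction}

How singular a projective hypersurface of given degree can be is an old question. For cubic surfaces it is answered by the list of all possible singularities \cite{BW79}. In general one looks for numerical bounds, such as Varchenko's bound for the number of singular points \cite{Var83}. In this article we measure the singularities of a hypersurface $X=\{F=0\}\subset\PP^n$ of degree $d$ by the degree of its \emph{singular scheme}, which is cut out by the partial derivatives of $F$. When the singularities are isolated, this degree is the sum $\tau(X)$ of their Tjurina numbers.

Large values of $\tau(X)$ matter in at least three settings. In deformation theory, $\tau(X)$ is the dimension of the joint semiuniversal deformation of the singular points, and it controls whether that deformation is induced by polynomials of bounded degree (see \cite{dPW00a,Dim19}). In the study of group actions, the hypersurfaces with a one-parameter group of symmetries are very singular (see \cite{dPW00b,dPW08}), and one may ask for a converse. Lastly, when the singularities are weighted homogeneous, $(d-1)^n-\tau(X)$ is the degree of the gradient map of $F$, for which lower bounds have been much studied (see \cite{DP03,Huh14,SST21}).

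A cone with isolated singularities has $\tau(X)=(d-1)^n$, and we set this case aside. Among the remaining hypersurfaces, du Plessis and Wall \cite{dPW08} classified those with a one-parameter group of symmetries, computed their Tjurina numbers and characterized the ones for which this number is largest. They conjectured that every hypersurface of maximal Tjurina number has such a group, and they proved this in low dimensions. We prove the conjecture in general. By a \emph{vector field of degree $j$} we mean a derivation $\sum a_i\,\partial/\partial x_i$ where the $a_i$ are forms of degree $j$.

\begin{theorem}\label{theorem:main}
Let $X=\{F=0\}\subset\PP^n_{\CC}$, $n\geq2$, be a hypersurface of degree $d\geq3$ with isolated singularities which is not a cone. Then
$$\tau(X)\leq (d-1)^{n-2}(d^2-3d+3),$$
and this value is attained for all $n$ and $d$. Equality holds if and only if $F$ is annihilated by a non-zero vector field $\xi$ of degree $1$ and by a vector field of degree $d-2$ which is not a polynomial multiple of $\xi$. In particular, a hypersurface of maximal Tjurina number is invariant under a one-parameter subgroup of $\mathrm{PGL}(n+1,\CC)$.
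\end{theorem}

To see where the difficulty lies, let $r(X)$ be the least degree of a non-zero vector field annihilating $F$. Then $0\leq r(X)\leq d-1$. The hypersurface is a cone if and only if $r(X)=0$, and its group of projective symmetries is infinite if and only if $r(X)\leq1$. Writing $r=r(X)$, du Plessis and Wall \cite{dPW01} showed that
\begin{equation}\label{eq:dPW}
(d-1-r)(d-1)^{n-1}\leq\tau(X)\leq(d-1)^n-r(d-1-r)(d-1)^{n-2}.
\end{equation}
The upper bound decreases until $r=\frac{d-1}{2}$, where its value is $\frac34(d-1)^n$, and then it grows again. At $r=d-2$ it is the same as at $r=1$, and at $r=d-1$ it says nothing.For plane curves there is a correction term which removes this defect \cite{dPW99}. It reflects the fact that the vector fields annihilating $F$ form a bundle of rank two on $\PP^2$. For $n\geq 3$ they form a sheaf of rank $n$, and only its top Chern class depends on $\tau(X)$. Our second theorem shows that the growth of the bound is spurious in every dimension.

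\begin{theorem}\label{theorem:threshold}
Let $X\subset\PP^n_{\CC}$, $n\geq2$, be a hypersurface of degree $d\geq 3$ with isolated singularities. If $\tau(X)\geq\frac34(d-1)^n$, then $r(X)\leq\frac{d-1}{2}$. For each $n$, no constant smaller than $\frac34$ has this property for all $d$.
\end{theorem}

For cubics the threshold $\frac34\cdot 2^n$ is the maximal Tjurina number itself, so it is essential that the inequality in the hypothesis is not strict.

The inequality in Theorem \ref{theorem:main} is an instance of the Cayley--Bacharach conjecture of Eisenbud, Green and Harris \cite{EGH96} (see also \cite{CDS21}), which follows from their conjecture on Hilbert functions. Our argument is independent of these conjectures and of the work on them, and we know of no way to deduce Theorem \ref{theorem:threshold} from them.

The proof returns to rank two by restricting to the surface $T$ cut out by $n-2$ generic polars of $X$. Instability of a rank two bundle on a complete intersection surface is the method by which Lazarsfeld bounded the gonality of smooth complete intersection curves (\cite[Exercise 4.12]{Laz97}, cf.\ \cite{HLU20}). Our surface may be badly singular at the singular points of $X$ and our sheaf need not be locally free there, so we cannot quote Bogomolov's inequality. Instead we adapt Gieseker's proof of it by reduction modulo $p$ \cite{Gie79}. The singular points contribute with the right sign, by an inequality of Dutta \cite{Dut83} for Frobenius powers on complete intersections. A graded version of that inequality then settles the borderline case.

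\subsection*{Conventions and structure of the article}
We write $S=\CC[x_0,\ldots,x_n]$, we denote by $\mm$ the ideal generated by the variables, and we put $e=d-1\geq2$. Semistability always means slope semistability with respect to $\oo(1)$. For a real number $u$ we put $u_+=\max\{u,0\}$.

Section \ref{sec:classification} states the finer results which follow from Theorem \ref{theorem:threshold}. The surface $T$ and its sheaf are constructed in Section \ref{sec:setup}. Section \ref{sec:prelim} collects what we need about semistable sheaves, and Section \ref{sec:estimates} contains the two estimates on which everything rests. All the theorems are proved in Section \ref{sec:proofs}.

\section{Classification of large Tjurina numbers}\label{sec:classification}

Above the threshold $\frac34e^n$, the Tjurina number is confined to a sequence of intervals indexed by $r(X)$. They are summarized in Table \ref{tab:bounds}. For $1\leq r\leq\frac e2$ we put
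$$\tau_r\coloneqq e^{n}-r(e-r)e^{n-2}.$$
The sequence $\tau_r$ is strictly decreasing, its terms are at least $\frac34e^n$, and $\tau_1$ is the bound in Theorem \ref{theorem:main}.

\begin{table}[!h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
$r=r(X)$ & $0$ & $1$ & $2\leq r\leq\frac e2$ & $r>\frac e2$\\ \hline\hline
Symmetry group & infinite (cone) & infinite & finite & finite\\ \hline
Lower bound & $e^n$ & $(e-1)e^{n-1}$ & $(e-r)e^{n-1}$ & $(e-r)e^{n-1}$\\ \hline
Upper bound & $e^n$ & $\tau_1$ & $\tau_r$ & $\frac34e^n$ (strict)\\ \hline
\end{tabular}
\end{center}
\caption{Bounds for $\tau(X)$ when $X\subset\PP^n$ has degree $e+1$.}
\label{tab:bounds}
\end{table}

\begin{theorem}\label{theorem:bands}
Let $r$ be an integer with $1\leq r\leq\frac{d-1}2$. Consider the hypersurfaces $X=\{F=0\}\subset\PP^n$ of degree $d$ with isolated singularities and $r(X)\geq r$.
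\begin{enumerate}[(i)]
\item The largest value of $\tau(X)$ among them is $\tau_r$.
\item We have $\tau(X)=\tau_r$ if and only if $F$ is annihilated by a non-zero vector field $\xi$ of degree $r$ and by a vector field of degree $d-1-r$ which is not a polynomial multiple of $\xi$.
\end{enumerate}
In particular, for $d\geq5$ the largest Tjurina number of a hypersurface with isolated singularities and finitely many projective symmetries is
$$\tau_2=(d-1)^{n-2}(d^2-4d+7).$$
\end{theorem}

For cubics and quartics with finite symmetry group, Theorem \ref{theorem:threshold} gives $\tau(X)<\frac34(d-1)^n$. We do not determine the exact maximum in these two degrees.

The next theorem removes the assumption on the singularities from Theorem \ref{theorem:main}. It shows that no new extremal examples appear.

\begin{theorem}\label{theorem:nonisolated}
Let $X\subset\PP^n_\CC$ be a hypersurface of degree $d\geq3$ whose singular scheme $Z$ has codimension $k$ in $\PP^n$, where $2\leq k\leq n$. Suppose that $X$ is not a cone over a smooth hypersurface in $\PP^{k-1}$. Then
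$$\deg Z\leq(d-1)^{k-2}(d^2-3d+3).$$
Equality holds if and only if, in suitable coordinates, the equation of $X$ involves only $x_0,\ldots,x_k$ and defines a hypersurface in $\PP^k$ attaining the bound in Theorem \ref{theorem:main}.
\end{theorem}

Recall that the \emph{polar degree} of $X$ is the degree of the rational map $\PP^n\dashrightarrow\PP^n$ given by the partial derivatives of $F$.

\begin{corollary}\label{corollary:polar}
Among the hypersurfaces of degree $d\geq3$ in $\PP^n$ which are not cones and whose singularities are isolated and weighted homogeneous, the smallest polar degree is $(d-2)(d-1)^{n-2}$.
\end{corollary}

\section{Set-up and the generic surface}\label{sec:setup}

Until Section \ref{sec:proofs} it will not matter that our forms are partial derivatives. We fix $n\geq2$, $e\geq2$ and a subspace $W\subset S_e$ of dimension $n+1$ whose base scheme $Z=\mathrm{Proj}\,S/(W)$ is finite. We denote the length of $Z$ by $\tau(W)$. Since $Z$ is finite, we can choose a basis $g_0,\ldots,g_n$ of $W$ such that $g_1,\ldots,g_n$ is a regular sequence.

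\begin{definition}
A \emph{relation of degree $j$} is a tuple $(a_0,\ldots,a_n)\in S_j^{n+1}$ such that $\sum a_ig_i=0$. We write $\Rel_j$ for the space of these, and $r(W)$ for the least $j$ with $\Rel_j\neq0$.
\end{definition}

We have $1\leq r(W)\leq e$. If $X$ has isolated singularities and is not a cone, then the span $W$ of the partial derivatives of $F$ is such a subspace, with $\tau(W)=\tau(X)$ and $r(W)=r(X)$.

Let $t_{ji}$ be indeterminates, where $3\leq j\leq n$ and $0\leq i\leq n$. Put
$$K=\CC(t_{ji}),\qquad h_j=\sum_{i=0}^n t_{ji}g_i,\qquad R=K[x_0,\ldots,x_n]/(h_3,\ldots,h_n).$$
The forms $g_0,g_1,g_2,h_3,\ldots,h_n$ are a basis of $W\otimes K$. We call $T=\mathrm{Proj}\,R$ the \emph{generic surface} of $W$. If $n=2$, it is just $\PP^2$. The base change of $Z$ to $K$, which we still call $Z$, is the subscheme of $T$ defined by $g_0,g_1,g_2$.

\begin{lemma}\label{lemma:surface}
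The scheme $T$ is a complete intersection surface of degree $\delta\coloneqq e^{n-2}$. It is smooth outside $Z$, geometrically normal and geometrically integral. Every reflexive sheaf of rank one on $T$ is isomorphic to $\oo_T(j)$ for some $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $U=\PP^n_\CC\setminus Z$, let $\mathbb A$ be the affine space with coordinates $t_{ji}$, and let $\mathcal T\subset U\times\mathbb A$ be defined by $h_3=\cdots=h_n=0$. Since the $g_i$ have no common zero on $U$, the projection $\mathcal T\to U$ is a vector bundle of rank $\dim\mathbb A-(n-2)$. Hence $\mathcal T$ is smooth and irreducible of dimension $\dim\mathbb A+2$, and $\mathrm{Pic}(\mathcal T)=\mathrm{Pic}(U)$ is generated by $\oo(1)$.

The generic fibre of $\mathcal T\to\mathbb A$ is $T\setminus Z$. It is dense in $T$, because every component of $T$ has dimension at least $2$. So $T\setminus Z$ is a smooth surface, and $T$ is a complete intersection. A complete intersection surface with finitely many singular points is normal and connected, also over $\overline K$. Finally, every divisor on $T\setminus Z$ is the restriction of its closure in $\mathcal T$. Thus $\mathrm{Cl}(T)=\mathrm{Pic}(T\setminus Z)$ is generated by $\oo(1)$.
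\end{proof}

The last assertion can fail over $\overline K$, and it is the reason for working over $K$. As for any complete intersection surface, we have
$$H^0(\oo_T(j))=R_j,\qquad H^1(\oo_T(j))=0,\qquad\omega_T\cong\oo_T(\kappa)$$
for all $j$, where $\kappa=(n-2)e-n-1$, and
\begin{equation}\label{eq:chi}
\chi(\oo_T(j))=\tfrac{\delta}{2}j^2+\beta j+\gamma
\end{equation}
with $\beta,\gamma$ depending only on $n$ and $e$.

We define a sheaf $\EE$ on $T$ by the exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow\EE\longrightarrow\oo_T^{3}\xrightarrow{(g_0,\,g_1,\,g_2)}\oo_T(e)\longrightarrow\oo_Z\longrightarrow0.
\end{equation}
It is reflexive of rank two, it is locally free outside $Z$, and $\det\EE\cong\oo_T(-e)$.

\begin{lemma}\label{lemma:sections}
For $j<e$ there are isomorphisms $H^0(T,\EE(j))\cong\Rel_j\otimes K$, compatible with multiplication by forms.
\end{lemma}

\begin{proof}
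Write relations in the basis $g_0,g_1,g_2,h_3,\ldots,h_n$ and send a relation to its first three coefficients. A section of $\EE(j)$ is a triple in $R_j^3$ such that $a_0g_0+a_1g_1+a_2g_2\in(h_3,\ldots,h_n)$, so this map is surjective. Its kernel consists of relations of degree $j$ among $h_3,\ldots,h_n$. These forms are a regular sequence, so they have no non-zero relation of degree less than $e$.
\end{proof}

\begin{lemma}\label{lemma:semistable}
If $r(W)\geq\frac e2$, then $\EE_{\overline K}$ is semistable on $T_{\overline K}$.
\end{lemma}

\begin{proof}
Suppose not. The maximal destabilizing subsheaf is unique, so it is Galois invariant and descends to a saturated subsheaf of $\EE$ of rank one. This subsheaf is reflexive. By Lemma \ref{lemma:surface} it is $\oo_T(-j)$ for an integer $j$, and $j<\frac e2$ because it destabilizes. Then $\Rel_j\neq0$ by Lemma \ref{lemma:sections}, a contradiction.
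\end{proof}

\section{Preliminaries on semistable sheaves}\label{sec:prelim}

We use two general theorems. The first is Flenner's restriction theorem, which we state only for surfaces.

\begin{theorem}[{\cite{Fle84}, see \cite[Theorem 7.1.1]{HL10}}]\label{theorem:Flenner}
Let $Y$ be a normal projective surface over an algebraically closed field of characteristic zero, with a very ample line bundle $\oo_Y(1)$. Let $\mathcal G$ be a semistable torsion-free sheaf on $Y$. If $a$ is sufficiently large and $C\in|\oo_Y(a)|$ is general, then $\mathcal G|_C$ is semistable.
\end{theorem}

\begin{theorem}[{\cite{Mar76}}]\label{theorem:open}
Let $B$ be a scheme of finite type over $\mathbb Z$, let $\mathcal C\to B$ be a smooth projective family of geometrically connected curves, and let $\mathcal V$ be a vector bundle on $\mathcal C$. The points of $B$ over which $\mathcal V$ is geometrically semistable form an open set.
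\end{theorem}

The next lemma is a standard consequence of Cartier descent. We write $\Fr$ for the absolute Frobenius morphism.

\begin{lemma}\label{lemma:curve}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p>0$. Let $V$ be a semistable bundle of rank two and $L$ a line bundle on $C$. Then
$$h^0(C,\Fr^*V\otimes L)\leq2\left(\tfrac p2\deg V+\deg L+g+1\right)_+.$$
\end{lemma}

\begin{proof}
Let $M\subset\Fr^*V$ be a line subbundle. If $M$ is preserved by the canonical connection of $\Fr^*V$, then it is the pull-back of a line subbundle of $V$ by Cartier descent \cite[Theorem 5.1]{Kat70}, so $\deg M\leq\frac p2\deg V$. Otherwise the connection induces a non-zero $\oo_C$-linear map $M\to(\Fr^*V/M)\otimes\omega_C$, so $2\deg M\leq p\deg V+2g-2$.

It follows that every invertible subsheaf of $\Fr^*V\otimes L$ has degree at most $m\coloneqq\frac p2\deg V+\deg L+g$. If $m<0$ there are no non-zero sections. If $m\geq0$, a section vanishing to order $\lfloor m\rfloor+1$ at a given point is zero, so $h^0\leq2(m+1)$.
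\end{proof}

\section{Linear systems with a large base scheme}\label{sec:estimates}

We keep the notation of Section \ref{sec:setup}. The discussion splits according to whether $W$ has a relation of degree at most $\frac e2$. In the first case the inequalities are those of du Plessis and Wall in \eqref{eq:dPW}. We give a proof because we need to know when equality holds.

\begin{lemma}\label{lemma:small}
Suppose that $r\coloneqq r(W)\leq\frac e2$, and let $\xi\in\Rel_r$ be non-zero. Then
$$(e-r)e^{n-1}\leq\tau(W)\leq\tau_r.$$
We have $\tau(W)=\tau_r$ if and only if $\Rel_{e-r}\neq S_{e-2r}\cdot\xi$. In that case $H^0_\mm(S/(W))=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:sections}, $\xi$ gives an injection $\oo_T(-r)\to\EE$. The saturation of its image is $\oo_T(-j)$ for some $j\leq r$ by Lemma \ref{lemma:surface}, and $j=r$ by the minimality of $r$. So the image is saturated. Since $\det\EE\cong\oo_T(-e)$, we get an exact sequence
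\begin{equation}\label{eq:ext}
0\longrightarrow\oo_T(-r)\longrightarrow\EE\longrightarrow\II_Y(r-e)\longrightarrow0,
\end{equation}
where $Y\subset T$ is a finite subscheme. We compute $\chi(\EE)$ from \eqref{eq:E} and from \eqref{eq:ext}, using \eqref{eq:chi}. The terms in $\beta$ and $\gamma$ cancel and we find
$$\tau(W)+\mathrm{length}(Y)=\tfrac\delta2\left(e^2+r^2+(e-r)^2\right)=\tau_r.$$
This gives the upper bound, with equality if and only if $Y$ is empty.

Twist \eqref{eq:ext} by $\oo_T(e-r)$. Since $H^1(\oo_T(e-2r))=0$, Lemma \ref{lemma:sections} gives
$$\left(\Rel_{e-r}/S_{e-2r}\cdot\xi\right)\otimes K\cong H^0(T,\II_Y),$$
and the right-hand side is non-zero if and only if $Y$ is empty. In that case $H^1(\EE(j))=0$ for all $j$ by \eqref{eq:ext}. By \eqref{eq:E}, the ideal $(g_0,g_1,g_2)\subset R$ is then saturated. As $R/(g_0,g_1,g_2)=S/(W)\otimes K$, we get $H^0_\mm(S/(W))=0$.

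For the lower bound, let $\Gamma\subset\PP^n$ be the complete intersection defined by $g_1,\ldots,g_n$, and write $\xi=(a_0,\ldots,a_n)$. We have $a_0\neq0$, because $g_1,\ldots,g_n$ have no non-zero relation of degree $r<e$. The module $g_0\oo_\Gamma$ has length $e^n-\tau(W)$. It is annihilated by $a_0$, so it is a quotient of $\oo_\Gamma/(a_0)$. The form $a_0$ and $n-1$ general linear combinations of $g_1,\ldots,g_n$ define a finite scheme of length $re^{n-1}$. Hence $e^n-\tau(W)\leq re^{n-1}$.
\end{proof}

The second case is the main step of the article.

\begin{proposition}\label{proposition:large}
If $r(W)>\frac e2$, then $\tau(W)<\frac34e^n$.
\end{proposition}

\begin{proof}
Suppose that $r(W)>\frac e2$ and $\tau\coloneqq\tau(W)\geq\frac34e^n$. We will produce a relation of degree at most $\frac e2$ modulo every large prime.

\smallskip
\emph{Step 1: reduction modulo $p$.} By Lemma \ref{lemma:semistable} and Theorem \ref{theorem:Flenner}, there are an integer $a>0$ and a smooth connected curve $C\in|\oo_{T_{\overline K}}(a)|$, disjoint from $Z$, such that $\EE|_C$ is semistable. This bundle is the kernel of the surjection $\oo_C^3\to\oo_C(e)$, so its degree is $-ae\delta$. Let $g$ be the genus of $C$.

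The forms $g_i$, $h_j$ and the equation of $C$ are defined over a finitely generated subring of $\overline K$. We invert a suitable non-zero element of this ring and pass to geometric fibres over closed points. For every sufficiently large prime $p$ we obtain data over $\overline{\mathbb F}_p$, which we denote by the same letters, with the following properties:
\begin{enumerate}[(a)]
\item $T=\mathrm{Proj}\,R$ is a normal complete intersection surface, smooth outside $Z$, where now $S=\overline{\mathbb F}_p[x_0,\ldots,x_n]$ and $R=S/(h_3,\ldots,h_n)$;
\item the subscheme $Z\subset T$ defined by $g_0,g_1,g_2$ is finite of length $\tau$;
\item $C\in|\oo_T(a)|$ is a smooth connected curve of genus $g$ disjoint from $Z$, and $\EE|_C$ is semistable;
\item the forms $g_0,g_1,g_2,h_3,\ldots,h_n$ have no non-zero relation of degree at most $\frac e2$.
\end{enumerate}
Here (a) and (b) follow from generic flatness and the openness of smoothness, (c) uses Theorem \ref{theorem:open}, and (d) says that finitely many matrices are injective. In the rest of the proof, the constants implied by $O(\cdot)$ depend only on $n$, $e$, $a$ and $g$.

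\smallskip
\emph{Step 2: comparison of $T$ with $\PP^n$.} Consider the graded rings
$$M=S/(g_0^p,g_1^p,g_2^p,h_3^p,\ldots,h_n^p),\qquad N=R/(g_0^p,g_1^p,g_2^p).$$
The Frobenius morphism of $\PP^n$ is finite and flat of degree $p^n$, so $\dim M_k=p^n\tau$ for $k\gg0$. Let $\lambda$ be the value of $\dim N_k$ for $k\gg0$.

Let $\alpha=(\alpha_3,\ldots,\alpha_n)$ run over $\{0,\ldots,p-1\}^{n-2}$ and put $|\alpha|=\sum\alpha_j$. Filter $M$ by the powers of the ideal $(h_3,\ldots,h_n)$. The associated graded module is generated over $N$ by the monomials $h_3^{\alpha_3}\cdots h_n^{\alpha_n}$. Thus there is an exact sequence of graded $S$-modules
\begin{equation}\label{eq:D}
0\longrightarrow D\longrightarrow\bigoplus_\alpha N(-e|\alpha|)\longrightarrow\mathrm{gr}\,M\longrightarrow0.
\end{equation}
For $k\gg0$ we get $\dim D_k=p^{n-2}(\lambda-p^2\tau)$. In particular $\lambda\geq p^2\tau$, which is Dutta's inequality \cite{Dut83} in our situation. Put
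$$\varepsilon=\lambda-\tfrac34e^np^2.$$
Since $\tau\geq\frac34e^n$, we have
\begin{equation}\label{eq:Dinfty}
\varepsilon\geq0\qquad\text{and}\qquad\dim D_k\leq p^{n-2}\varepsilon\quad\text{for }k\gg0.
\end{equation}

\smallskip
\emph{Step 3: cohomology on $T$.} Let $\FF$ be the kernel of the map $\oo_T^3\to\oo_T(ep)$ given by $g_0^p,g_1^p,g_2^p$. The cokernel of this map has length $\lambda$. The sheaf $\FF$ is reflexive of rank two with determinant $\oo_T(-ep)$, so $\FF^\vee\cong\FF(ep)$. Moreover $\FF|_C\cong\Fr^*(\EE|_C)$.

For an integer $j$ we write $u=j-\frac{ep}2$, and we suppose that $|u|\leq2ep$. Recall that $\delta e^2=e^n$. From \eqref{eq:chi} we obtain
\begin{equation}\label{eq:chiF}
\begin{aligned}
\chi(\FF(j))&=3\chi(\oo_T(j))-\chi(\oo_T(j+ep))+\lambda\\
&=\delta u^2+2\beta u+2\gamma+\varepsilon\\
&=\delta u^2+\varepsilon+O(p).
\end{aligned}
\end{equation}
To bound $h^0$ we restrict repeatedly to $C$, using that $\FF$ has no sections in negative twists. Put $b=\frac{g+1}{a\delta}$. Since $\deg\oo_C(1)=a\delta$, Lemma \ref{lemma:curve} gives, for every integer $j$,
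\begin{align*}
h^0(\FF(j))&\leq\sum_{i\geq0}h^0\big(C,\FF(j-ia)|_C\big)\leq\sum_{i\geq0}2a\delta\,(u+b-ia)_+\\
&\leq\delta\,(u+b)_+^2+2a\delta\,(u+b)_+ .
\end{align*}
By Serre duality on the Cohen--Macaulay surface $T$,
$$h^2(\FF(j))=\dim\mathrm{Hom}(\FF(j),\oo_T(\kappa))=h^0(\FF(ep-j+\kappa)).$$
Replacing $j$ by $ep-j+\kappa$ replaces $u$ by $\kappa-u$. So for $|u|\leq2ep$ we have
\begin{equation}\label{eq:h0h2}
h^0(\FF(j))\leq\delta\,u_+^2+O(p),\qquad h^2(\FF(j))\leq\delta\,(-u)_+^2+O(p).
\end{equation}
Adding these and subtracting \eqref{eq:chiF} gives $h^1(\FF(j))+\varepsilon\leq O(p)$. Both terms on the left are non-negative. Therefore
\begin{equation}\label{eq:h1}
\varepsilon=O(p)\qquad\text{and}\qquad h^1(\FF(j))=O(p)\quad\text{for }|u|\leq2ep.
\end{equation}
Since $h^0\geq\chi-h^2$, we also get from \eqref{eq:chiF} and \eqref{eq:h0h2} that
\begin{equation}\label{eq:h0}
h^0(\FF(j))\geq\delta u^2-O(p)\quad\text{for }0\leq u\leq2ep.
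\end{equation}

\smallskip
\emph{Step 4: the module $D$ is small in low degrees.} Let $\II\subset\oo_T$ be the ideal sheaf generated by $g_0^p,g_1^p,g_2^p$. The space $H^0_\mm(N)_k$ is the cokernel of $H^0(\oo_T(k-ep))^3\to H^0(\II(k))$, so it embeds in $H^1(\FF(k-ep))$. It vanishes for $k<0$. By \eqref{eq:h1},
$$\dim H^0_\mm(N)_k=O(p)\quad\text{for all }k\leq2ep.$$
Choose a linear form $\ell$ which vanishes at no point of $Z$. Every element of $N$ annihilated by a power of $\ell$ lies in $H^0_\mm(N)$. By \eqref{eq:D}, the kernel of $\ell^m\colon D_k\to D_{k+m}$ is therefore contained in $\bigoplus_\alpha H^0_\mm(N)_{k-e|\alpha|}$, a sum of $p^{n-2}$ terms. Taking $m\gg0$ and using \eqref{eq:Dinfty} and \eqref{eq:h1}, we conclude that
\begin{equation}\label{eq:Dsmall}
\dim D_k=O(p^{n-1})\quad\text{for all }k\leq2ep.
\end{equation}

\smallskip
\emph{Step 5: lifting a relation to $\PP^n$.} Let $0\leq j<ep$ and $k=ep+j$. Denote by $\rho_j$ the dimension of the space of relations of degree $j$ among the $n+1$ forms $g_0^p,g_1^p,g_2^p,h_3^p,\ldots,h_n^p$. Then
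$$\dim M_k=\dim S_k-(n+1)\dim S_j+\rho_j.$$
Similarly, for every integer $i$,
$$\dim N_i=\dim R_i-3\dim R_{i-ep}+h^0(\FF(i-ep)).$$
Since $h_3,\ldots,h_n$ is a regular sequence, $\sum_\alpha\dim R_{i-e|\alpha|}$ is the dimension of $S/(h_3^p,\ldots,h_n^p)$ in degree $i$. For $i=j<ep$ this is $\dim S_j$, and for $i=k<2ep$ it is $\dim S_k-(n-2)\dim S_j$. Hence
$$\sum_\alpha\dim N_{k-e|\alpha|}=\dim S_k-(n+1)\dim S_j+\sum_\alpha h^0(\FF(j-e|\alpha|)).$$
Comparing with \eqref{eq:D}, we arrive at
\begin{equation}\label{eq:rho}
\rho_j=\sum_\alpha h^0\big(\FF(j-e|\alpha|)\big)-\dim D_k.
\end{equation}

Now take $j=\lfloor(\frac e2+\frac14)p\rfloor$, which is less than $ep$. At least $(\frac p{8en})^{n-2}$ of the indices $\alpha$ have all their entries at most $\frac p{8en}$. For each of these,
$$\tfrac p8-1\leq j-e|\alpha|-\tfrac{ep}2\leq\tfrac p4.$$
By \eqref{eq:h0}, \eqref{eq:Dsmall} and \eqref{eq:rho},
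$$\rho_j\geq\frac{\delta}{64\,(8en)^{n-2}}\,p^n-O(p^{n-1}),$$
which is positive when $p$ is large.

Write $f_0,\ldots,f_n$ for the forms $g_0,g_1,g_2,h_3,\ldots,h_n$. We have found a non-zero relation $\sum c_if_i^p=0$ of degree $j$. The monomials $x^\nu$ with all exponents less than $p$ are a basis of $S$ over its subring of $p$-th powers. So we may write $c_i=\sum_\nu x^\nu c_{i\nu}^p$, and then $\sum_ic_{i\nu}f_i=0$ for every $\nu$. One of these relations is non-zero. Its degree is an integer not exceeding $\frac jp\leq\frac e2+\frac14$, hence not exceeding $\frac e2$. This contradicts (d).
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

The examples showing that our bounds are sharp all come from arrangements of lines in the plane.

\begin{lemma}\label{lemma:examples}
Let $n\geq2$ and $d=e+1\geq3$.
\begin{enumerate}[(i)]
\item For $1\leq r\leq\frac e2$ there is a hypersurface $X\subset\PP^n$ of degree $d$, with isolated weighted homogeneous singularities, such that $r(X)\geq r$ and $\tau(X)=\tau_r$.
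\item If $d=2m$, there is a hypersurface $X\subset\PP^n$ of degree $d$, with isolated singularities, such that $r(X)\geq m$ and $\tau(X)=(3m^2-4m+2)e^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to $n=2$. Let $G(x_0,x_1,x_2)$ define a reduced plane curve $B$ of degree $d$, and let $X$ be defined by $G+x_3^d+\cdots+x_n^d$. The singular scheme of $X$ is given by the partial derivatives of $G$ together with $x_3^e,\ldots,x_n^e$. So $\tau(X)=e^{n-2}\tau(B)$, and the singularities of $X$ are weighted homogeneous if those of $B$ are.

Consider a non-zero relation $\sum_{i\leq2}a_i\,\partial_iG+\sum_{i\geq3}a_ix_i^e=0$ of degree $j<e$. No monomial in the first sum is divisible by $x_i^e$ with $i\geq3$, so both sums vanish. This forces $a_i=0$ for $i\geq3$. Expanding $a_0,a_1,a_2$ in the variables $x_3,\ldots,x_n$ gives a non-zero relation of degree at most $j$ among the $\partial_iG$. As $r(B)\leq e$, we conclude that $r(X)\geq r(B)$.

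Below we use two facts. A vector field annihilating a product of distinct linear forms is tangent to each of the corresponding lines. A point at which exactly $q$ of the lines meet has Tjurina number $(q-1)^2$. We denote the Euler vector field by $E$.

For (i), take
$$G=x_2\prod_{i=1}^{r}(x_0-ix_2)\prod_{i=1}^{e-r}(x_1-ix_2).$$
This curve has $r(e-r)$ nodes off the line $x_2=0$, and two singular points on that line, of multiplicities $r+1$ and $e-r+1$. So
$$\tau(B)=r(e-r)+r^2+(e-r)^2=e^2-r(e-r).$$
Let $\theta\neq0$ be a vector field annihilating $G$. Then $x_2$ divides $\theta(x_2)$, and $\theta'=\theta-\frac{\theta(x_2)}{x_2}E$ is a vector field of the same degree, tangent to all the lines, with $\theta'(x_2)=0$. It is non-zero because $E(G)\neq0$. Now $\theta'(x_0)$ is divisible by $\prod_{i=1}^r(x_0-ix_2)$ and $\theta'(x_1)$ is divisible by $\prod_{i=1}^{e-r}(x_1-ix_2)$. Thus $\theta$ has degree at least $r$.

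For (ii), take $G=\prod_{i=1}^m(x_0-ix_2)(x_1-ix_2)$. Then $\tau(B)=m^2+2(m-1)^2$. Let $\theta$ be a vector field of degree less than $m$ annihilating $G$. At a singular point of $B$ it is tangent to two of the lines, so $\theta\wedge E$ vanishes there. The coefficients of $\theta\wedge E$ have degree at most $m$, and each of the $2m$ lines contains $m+1$ singular points. So these coefficients are divisible by $G$, and therefore zero. Then $\theta$ is a multiple of $E$, and $\theta=0$ because $E(G)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:threshold}]
If $X$ is a cone, then $r(X)=0$. Otherwise we apply Proposition \ref{proposition:large} to the span of the partial derivatives. The hypersurfaces in Lemma \ref{lemma:examples}(ii) have $r(X)>\frac{d-1}2$, while
$$\frac{\tau(X)}{(d-1)^n}=\frac{3m^2-4m+2}{(2m-1)^2}$$
tends to $\frac34$. So the constant cannot be lowered.
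\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:bands} and \ref{theorem:main}]
Let $r'=r(X)\geq r$. If $r'>\frac e2$, then $\tau(X)<\frac34e^n\leq\tau_r$ by Proposition \ref{proposition:large}. If $r'\leq\frac e2$, then $\tau(X)\leq\tau_{r'}\leq\tau_r$ by Lemma \ref{lemma:small}, and the last inequality is strict unless $r'=r$. Together with Lemma \ref{lemma:examples}(i), this proves (i). Each of the two conditions in (ii) forces $r'=r$, and then they are equivalent by Lemma \ref{lemma:small}.

The group of projective symmetries of $X$ is infinite if and only if there is a vector field $\xi$ of degree $1$, not proportional to the Euler field, with $\xi(F)\in\CC F$. After subtracting a multiple of the Euler field we may assume that $\xi(F)=0$. Conversely, a non-zero vector field annihilating $F$ is not proportional to the Euler field. So the group is finite exactly when $r(X)\geq2$, and the last assertion of Theorem \ref{theorem:bands} is the case $r=2$. Theorem \ref{theorem:main} is the case $r=1$, the one-parameter subgroup being the flow of $\xi$.
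\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:nonisolated}]
Let $V$ be the span of the partial derivatives of the equation $F$ of $X$. In suitable coordinates $F$ involves only $\dim V$ variables. We have $\dim V\geq k$, and equality would make $X$ a cone over a smooth hypersurface in $\PP^{k-1}$. So we can choose linearly independent forms $g_0,\ldots,g_k\in V$ such that $g_1,\ldots,g_k$ is a regular sequence.

Let $Q=S/(g_0,\ldots,g_k)$ and $Z'=\mathrm{Proj}\,Q$. Then $Z'\supset Z$ has codimension $k$, so $\deg Z\leq\deg Z'$. The ideal $(g_1,\ldots,g_k)$ is unmixed and does not contain $g_0$, so $\deg Z'<e^k$.

Let $\ell_1,\ldots,\ell_{n-k}$ be general linear forms and put $Q_i=Q/(\ell_1,\ldots,\ell_i)$. On the linear space $\PP^k$ defined by all the $\ell_i$, the forms $g_0,\ldots,g_k$ cut out a finite scheme of length $\deg Z'$. Since this is less than $e^k$, their restrictions remain linearly independent. Lemma \ref{lemma:small} and Proposition \ref{proposition:large}, applied on $\PP^k$, now give
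$$\deg Z\leq\deg Z'\leq e^{k-2}(e^2-e+1),$$
which is the asserted inequality.

Suppose that equality holds throughout. Then the restricted forms have a relation of degree $1$, and $H^0_\mm(Q_{n-k})=0$ by Lemma \ref{lemma:small}. We claim that if $H^0_\mm(Q_i)=0$ and $i\geq1$, then $H\coloneqq H^0_\mm(Q_{i-1})$ vanishes too. Indeed, the general form $\ell_i$ is a non-zerodivisor on $Q_{i-1}/H$. So the finite length module $H/\ell_iH$ embeds in $Q_i$ and must be zero, and $H=0$ by Nakayama's lemma.

It follows that $\ell_1,\ldots,\ell_{n-k}$ is a regular sequence on $Q$ whose quotient has dimension and depth one. Hence $Q$ is Cohen--Macaulay, and in particular unmixed. Since $\deg Z=\deg Z'$, the kernel of $Q\to S/(V)$ has dimension less than $\dim Q$, so it is zero. Thus $\dim V=k+1$, and in suitable coordinates $F$ involves only $x_0,\ldots,x_k$. It defines a hypersurface in $\PP^k$ which is not a cone, has isolated singularities, and has Tjurina number $\deg Z$. The converse is clear, since passing to a cone preserves the degree and the codimension of the singular scheme.
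\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:polar}]
The polar degree of a hypersurface with isolated singularities is $(d-1)^n-\mu(X)$, where $\mu(X)$ is the sum of the Milnor numbers of its singular points \cite{DP03}. For weighted homogeneous singularities $\mu(X)=\tau(X)$. By Theorem \ref{theorem:main} the polar degree is at least $e^n-\tau_1=(d-2)(d-1)^{n-2}$. This value is attained by Lemma \ref{lemma:examples}(i) with $r=1$.
\end{proof}

\end{document}
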